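# Smooth near-horizon geometry with torsion: Kerr-AdS black hole with the fewest constraints on the couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Kerr-AdS black holes in quadratic Poincaré gauge theory whose torsion is analytic on the rotation axis and on both the future and the past horizon. In the extremal case the torsion has a non-zero near-horizon limit with the full $SL(2,\mathbb R)\times U(1)$ symmetry. The previously known solution with such a limit is singular on the axis and on a cone. The new solutions require two relations among the eleven coupling constants, and we prove that no double duality solution with these properties requires fewer. We also show that no torsion in the class of Baekler et al. has a smooth near-horizon limit.

## 1 Introduction

In Poincaré gauge theory (PG), the entropy of a non-extremal black hole follows from a canonical boundary term on the horizon [1]. At zero temperature one turns instead to the near-horizon geometry and its conformal symmetry [2,3]. In general relativity, the existence and the enhanced symmetry of this geometry are well understood [4,5]. With torsion even its existence is a problem, since the torsion of the Kerr-AdS solution of Baekler et al. [6] diverges in the limit.

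Cvetković and Rakonjac [7] derived the conditions under which torsion has a near-horizon limit, and found a Kerr-AdS solution whose torsion has an $SL(2,\mathbb R)\times U(1)$ invariant limit. They assumed this symmetry, solved one branch of the resulting equations, and asked whether solutions closer to that of [6] exist. Their torsion, however, is singular on the axis and on a cone that runs from the horizon to infinity. The more recent solutions [8,9] are static and belong to other theories. To our knowledge, no smooth rotating example with non-zero near-horizon torsion has been given in four-dimensional PG.

We obtain the following results for stationary, axisymmetric torsion.

1. If torsion is smooth on both horizons of extremal Kerr-AdS, its near-horizon limit exists and is $SL(2,\mathbb R)\times U(1)$ invariant.
2. Explicit black holes of this kind, with non-zero limit, exist in an open subset of the nine-parameter sector $b_1=-b_4=b_5$. The black hole of [7] was given in a seven-parameter sector.
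3. Every double duality solution of this kind with non-zero limit requires at least two relations among the couplings. The number in item 2 is therefore optimal.
4. The near-horizon system of [7], including its unsolved branch, has no smooth solution with non-zero torsion and constant Ricci scalar.
5. No torsion in the Baekler class has a smooth limit, even if only the future horizon is required to be regular.

Section 2 proves item 1. Section 3 reduces the field equations for vector torsion to one scalar equation, which is solved in Section 4. Sections 5, 6 and 7 prove items 4, 3 and 5, respectively. Appendix A contains the decomposition of curvature used in these proofs.

We follow the conventions of [1,7], with signature $(+,-,-,-)$. A tilde marks Levi-Civita quantities. We write $\vartheta^\pm=\vartheta^1\pm\vartheta^0$ and $z=\vartheta^2+i\vartheta^3$. Smoothness always includes the rotation axis.

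## 2 Near-horizon limit and regularity on the horizon

### 2.1 Kerr-AdS geometry

With $y=\cos\theta$, the Kerr-AdS tetrad is

$$
\vartheta^0=N\Big(dt-\frac a\alpha\sin^2\theta\,d\varphi\Big),\quad
\vartheta^1=\frac{dr}N,\quad
\vartheta^2=-\frac{\rho\,dy}{\sqrt\Theta},\quad
\vartheta^3=\frac{\sqrt\Theta}\rho\Big(\frac{r^2+a^2}\alpha d\varphi-a\,dt\Big),\tag{2.1}
$$

where

$$
\begin{gathered}
N^2=\Delta/\rho^2,\qquad \Delta=(r^2+a^2)(1+\lambda r^2)-2mr,\qquad \rho^2=r^2+a^2y^2,\\
\Theta=(1-y^2)f,\qquad f=1-\lambda a^2y^2,\qquad \alpha=1-\lambda a^2 .
\end{gathered}
$$

The metric is Einstein, with $\tilde R=12\lambda$. We assume $a>0$, $\lambda\ge0$ and $\alpha>0$. The horizon is at the largest root $r_+>0$ of $\Delta$, and $\rho_+=\rho|_{r_+}$.

In the extremal case $\Delta=\Delta_2(r-r_+)^2+\dots$ with $\Delta_2>0$. We substitute

$$
r=r_++\varepsilon\bar r,\qquad t=\frac{(r_+^2+a^2)\bar t}{\varepsilon\Delta_2},\qquad \varphi=\bar\varphi+\frac{a\alpha\bar t}{\varepsilon\Delta_2}\tag{2.2}
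$$

and let $\varepsilon\to0$. The tetrad converges to that of the near-horizon (NHEK-AdS) geometry,

$$
\vartheta^\pm=\sigma e^\pm,\quad \vartheta^2=dx,\quad \vartheta^3=\gamma\eta,\qquad
e^\pm=\frac{d\bar r}{\bar r}\pm\mathcal A,\quad \eta=d\bar\varphi+k\mathcal A,\quad \mathcal A=\bar r\,d\bar t,\tag{2.3}
$$

$$
\sigma=\frac{\rho_+}{\sqrt{\Delta_2}},\qquad
\gamma=\frac{(r_+^2+a^2)\sqrt\Theta}{\alpha\rho_+},\qquad
k=\frac{2a\alpha r_+}{\Delta_2(r_+^2+a^2)}>0 .\tag{2.4}
$$

Here $x\in[0,L]$ is the distance from the north pole, and a prime will denote $d/dx$. We have $\gamma'(0)=1$ and $\gamma'(L)=-1$. The function $(\gamma/\sigma)^2\propto\Theta/\rho_+^4$ has negative derivative with respect to $y^2$, so $(\gamma/\sigma)'$ vanishes only at the equator $x=L/2$.

### 2.2 Symmetry enhancement in the presence of torsion

Introduce $t_\pm=t\pm\int(r^2+a^2)\,dr/\Delta$ and $\varphi_\pm=\varphi\pm\int a\alpha\,dr/\Delta$. The form $\vartheta^3$ has the same expression in these coordinates, and

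$$
\vartheta^\pm/N=\pm\Big(dt_\pm-\frac a\alpha\sin^2\theta\,d\varphi_\pm\Big),\qquad N\vartheta^\mp=2\,dr-N\vartheta^\pm .\tag{2.5}
$$

Thus $(\vartheta^+/N,N\vartheta^-,\vartheta^2,\vartheta^3)$ is a regular coframe on the future horizon, and $(N\vartheta^+,\vartheta^-/N,\vartheta^2,\vartheta^3)$ is regular on the past horizon.

Expand a stationary axisymmetric tensor, with all indices lowered, in the basis $(\vartheta^\pm,\vartheta^2,\vartheta^3)$. The weight $w$ of a component $S_w(r,\theta)$ is the number of factors $\vartheta^+$ minus the number of factors $\vartheta^-$ that it multiplies. By (2.5), regularity on the future horizon means that $N^wS_w$ is smooth at $r_+$. Regularity on the past horizon means that $N^{-w}S_w$ is smooth. In the extremal case, $N$ is $r-r_+$ times a positive analytic function.

Suppose first that the tensor is smooth on the future horizon. Its components with $w<0$ then tend to zero under (2.2). The limit exists exactly when those with $w>0$ are bounded, in which case they are smooth at $r_+$. The limiting components are $S_w(r_+,\theta)$ with $w\ge0$, and they converge together with their derivatives. Regularity on the axis is the same condition on the $\theta$ dependence before and after the limit, so it is preserved.

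Suppose now that the tensor is smooth on both horizons. Then $S_w$ is $N^{|w|}$ times a smooth function, so the limit exists and only weight zero survives. The $SL(2,\mathbb R)\times U(1)$ isometries of (2.3) fix $x$ and $\eta$, and act on $e^\pm$ by boosts. Each point is fixed by such a boost. The invariant tensors are therefore exactly those with only weight-zero components, depending on $x$ alone. We conclude:

*A stationary axisymmetric tensor that is smooth on both horizons of extremal Kerr-AdS has a smooth, $SL(2,\mathbb R)\times U(1)$ invariant near-horizon limit.*

No field equation was used. The argument is the extremal counterpart of the boost argument on a bifurcation surface [10]. A kinematical proof of enhancement for the metric, from a different hypothesis, was given by Lucietti [5].

## 3 Double duality and vector torsion

### 3.1 Double duality in PG theory

For the irreducible parts of torsion and curvature, set $|{}^{(n)}T|^2={}^{(n)}T^i\wedge{}^*{}^{(n)}T_i$ and $|{}^{(n)}R|^2=\frac12{}^{(n)}R^{ij}\wedge{}^*{}^{(n)}R_{ij}$. The Lagrangian is

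$$
L_G=-{}^*(a_0R+2\Lambda)+\sum_{n=1}^3a_n|{}^{(n)}T|^2+\sum_{n=1}^6b_n|{}^{(n)}R|^2 ,\tag{3.1}
$$

with $|{}^{(6)}R|^2={}^*(R^2)/24$. We use two standard identities (see [11]). First, $\sum s_n|{}^{(n)}R|^2$ with $s_n=(1,-1,1,-1,1,1)$ is a multiple of the Euler density. Second,

$$
{}^*R={}^*\tilde R+\sum_{n=1}^3\kappa_n|{}^{(n)}T|^2+\text{exact form},\qquad \kappa_n=(1,-2,-\tfrac12),\tag{3.2}
$$

where the exact form vanishes when ${}^{(2)}T=0$.

A *double duality solution* [7,11,12] is one for which there are constants $\zeta,\chi$ such that

$$
(b_n+s_n\zeta)\,{}^{(n)}R=0\ \ (n\le5),\qquad (b_6+\zeta)R=12\chi,\qquad \big[a_n-\kappa_n(a_0-\chi)\big]{}^{(n)}T=0 .\tag{3.3}
$$

To see how these conditions solve the field equations, let $\lambda_0$ be a constant and $\chi=(b_6+\zeta)\lambda_0$. Up to Euler and exact terms,

$$
\begin{aligned}
L_G={}&-{}^*\big[(a_0-\chi)\tilde R+2(\Lambda+3\chi\lambda_0)\big]+\sum_n\big[a_n-\kappa_n(a_0-\chi)\big]|{}^{(n)}T|^2\\
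&+\sum_{n\le5}(b_n+s_n\zeta)|{}^{(n)}R|^2+\frac{b_6+\zeta}{24}\,{}^*(R-12\lambda_0)^2 .
\end{aligned}\tag{3.4}
$$

Suppose (3.3) holds with $R=12\lambda_0$. Each term after the first then has zero coefficient or is quadratic in a vanishing quantity, so its first variation is zero. Both PG field equations therefore hold on Kerr-AdS if $3\lambda(a_0-\chi)+\Lambda+3\chi\lambda_0=0$. Note that $\lambda_0$ need not equal $\lambda$.

### 3.2 Vector torsion

The connection $\omega^{ij}=\tilde\omega^{ij}+\vartheta^iV^j-\vartheta^jV^i$ has torsion $T^i={}^{(2)}T^i=\vartheta^i\wedge V$ and curvature

$$
R^{ij}=\tilde R^{ij}-\vartheta^i\wedge U^j+\vartheta^j\wedge U^i,\qquad U^j=\tilde DV^j-V^jV+\tfrac12V^2\vartheta^j ,\tag{3.5}
$$

where $V^2=V_iV^i$. The trace-free symmetric part of $U$ gives ${}^{(4)}R$, its antisymmetric part gives ${}^{(5)}R$, and $R=\tilde R-6(\tilde\nabla\cdot V+V^2)$. The Weyl part ${}^{(1)}R$ is unchanged, and ${}^{(2)}R={}^{(3)}R=0$.

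Consider the sector

$$
b_1=-b_4=b_5,\tag{3.6}
$$

with $a_2\ne0$ and $b_4+b_6\ne0$. Take $\zeta=b_4$ and $\chi=a_0+a_2/2$, and define

$$
\lambda_0=\frac{\chi}{b_4+b_6},\qquad \lambda=\frac{2(\Lambda+3\chi\lambda_0)}{3a_2},\qquad \nu=2(\lambda_0-\lambda).\tag{3.7}
$$

By (3.4), Kerr-AdS with this $\lambda$ and torsion $\vartheta^i\wedge V$ is a solution whenever

$$
\tilde\nabla\cdot V+V^2=-\nu .\tag{3.8}
$$

We take

$$
V=X\,dy+Y\frac{\sqrt\Theta}\rho\,\vartheta^3+\frac{Z}{N\rho^2}\,\vartheta^+ ,\tag{3.9}
$$

where $X,Y,Z$ depend on $r$ and $y$. The last term is null and orthogonal to the other two, so $V^2=-\Theta(X^2+Y^2)/\rho^2$. Also $\sqrt{|g|}=\rho^2/\alpha$, $V^r=-Z/\rho^2$ and $V^y=-\Theta X/\rho^2$. Equation (3.8) becomes

$$
\partial_rZ+\partial_y(\Theta X)+\Theta(X^2+Y^2)=\nu\rho^2 .\tag{3.10}
$$

The three 1-forms in (3.9) are analytic on the axis.

### 3.3 An example: the solution of Cvetković and Rakonjac

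The solution of [7] has $\nu=0$, $Y=Z=0$ and $X=\partial_y\ln|G|$, where $G=\int_0^ydy/\Theta+C(r)$. Hence

$$
V^2=-\frac1{\rho^2\Theta G^2}.
$$

Since $G$ diverges only logarithmically at $y=\pm1$, this invariant diverges on the axis. Since $G$ increases from $-\infty$ to $+\infty$, the invariant also diverges at one latitude for every $r$.

Equation (3.5) shows that the part ${}^{(2)}R$ listed in [7] is in fact absent. For constant $C$ we have $dV=0$, so ${}^{(5)}R$ vanishes too. That black hole thus already lies in the sector $b_1=-b_4$, $\nu=0$ of its near-horizon limit. Its singularity is present for every choice of $C$.

## 4 Smooth Kerr-AdS solutions with torsion

### 4.1 Near-horizon solution

An invariant $V$ on NHEK-AdS has only the first two terms of (3.9), with $X$ and $Y$ depending on $y$. Equation (3.8) reads

$$
\partial_y(\Theta X)+\Theta(X^2+Y^2)=\nu(r_+^2+a^2y^2).\tag{4.1}
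$$

Integration over $[-1,1]$ shows that a smooth non-zero solution requires $\nu>0$.

Conversely, let $\nu>0$. Put $K=\nu(r_+^2+a^2)/2$, choose an integer $n\ge0$ with $2n+1\ge K/\alpha$, and define

$$
X=-\frac{Ky^{2n+1}}f,\qquad
fY^2=\nu r_+^2+2K\sum_{j=1}^ny^{2j}+Ky^{2n}\Big(2n+1-\frac{Ky^{2n+2}}f\Big).\tag{4.2}
$$

The last bracket is non-negative because $f\ge\alpha$. Thus $fY^2\ge\nu r_+^2>0$, and the positive root $Y$ is analytic on $[-1,1]$. We find

$$
\begin{aligned}
\partial_y(\Theta X)&=2Ky^{2n+2}-K(2n+1)(1-y^2)y^{2n},\\
\Theta(X^2+Y^2)&=\nu r_+^2(1-y^2)+2K(y^2-y^{2n+2})+K(2n+1)(1-y^2)y^{2n}.
\end{aligned}
$$

The sum is $\nu r_+^2(1-y^2)+2Ky^2=\nu(r_+^2+a^2y^2)$, as required.

### 4.2 Black hole solution

Take any Kerr-AdS black hole, extremal or not, and keep the functions (4.2). Equation (3.10) reduces to $\partial_rZ=\nu(r^2-r_+^2)$, which is solved by

$$
Z=\frac\nu3(r-r_+)^2(r+2r_+).\tag{4.3}
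$$

The first two terms of (3.9) have weight zero and are analytic on both horizons. The third can be written as $(Z/\rho^2)(\vartheta^+/N)$ or as $(Z/\Delta)(N\vartheta^+)$. Since $\Delta$ has at most a double zero, both coefficients are analytic at $r_+$. In the extremal case this term disappears in the limit, and we recover (4.2). This is our main existence result:

*In every theory (3.6) with $\lambda_0>\lambda\ge0$, each Kerr-AdS black hole with the torsion $T^i=\vartheta^i\wedge V$ given by (3.9), (4.2) and (4.3) solves the field equations. The torsion is analytic in the exterior, on the axis and on both horizons. In the extremal case its near-horizon limit is analytic, non-zero and $SL(2,\mathbb R)\times U(1)$ invariant.*

The conditions $\lambda_0>\lambda>0$ define a non-empty open subset of (3.6), since $b_6$ adjusts $\lambda_0$ and $\Lambda$ adjusts $\lambda$.

### 4.3 Solutions with decaying torsion

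For $\nu>0$ the above torsion does not decay at infinity. We give two further families for which it does.

For any $\nu$ and any constant $\beta\neq0$, equation (3.10) is solved by

$$
X=0,\qquad Y=\beta\frac{r_+^2}{r^2},\qquad Z=\nu\int_{r_+}^r\rho^2dr-\frac{\beta^2r_+\Theta}3\Big(1-\frac{r_+^3}{r^3}\Big).\tag{4.4}
$$

This torsion is analytic in the exterior, on the axis and on the future horizon. Its extremal limit is

$$
V=\frac{\beta\sqrt\Theta}{\rho_+}\,\vartheta^3+\frac{\nu\rho_+^2-\beta^2\Theta}{\sqrt{\Delta_2}\,\rho_+}\,\vartheta^+ .\tag{4.5}
$$

For $\nu=0$ and $\lambda>0$, the tetrad components of the black hole torsion are $O(r^{-3})$. This case contains the whole black hole sector stated in [7]. The limit (4.5) is not $SL(2,\mathbb R)$ invariant, which by Section 4.1 is unavoidable for smooth non-zero vector torsion with $\nu\le0$.

Decay and full symmetry can be combined at the price of more relations. Let $E=E_2\vartheta^2=g(r)\,dy$, with $g$ an arbitrary smooth function, and set

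$$
T^+=0,\qquad T^-=\vartheta^-\wedge E,\qquad T^a=E_a\,\vartheta^1\wedge\vartheta^0+E\wedge\vartheta^a\quad(a=2,3).\tag{4.6}
$$

This tensor has weight zero and is covariant under rotations of the $(2,3)$ plane. It is therefore smooth on the axis and on both horizons.

Its trace, its axial part, $T^i\wedge{}^*T_i$ and $T^i\wedge T_i$ all vanish. Hence $R=12\lambda$ by (3.2). The Nieh-Yan identity [13], $d(\vartheta_i\wedge T^i)=T_i\wedge T^i-R_{ij}\wedge\vartheta^i\wedge\vartheta^j$, gives ${}^{(3)}R=0$. By (3.4), we have a solution in the seven-parameter sector

$$
b_1=-b_2=-b_4=b_5,\qquad a_1=a_0-\lambda(b_4+b_6),\qquad \Lambda+3\lambda a_0=0 .
$$

Its limit is invariant, and it is non-zero if $g(r_+)\ne0$.

## 5 Symmetry ansatz for the connection in NHEK-AdS

### 5.1 Invariant connections

We now consider all smooth invariant connections on (2.3), using the complex forms $A,P,Q$ of Appendix A. Subscripts 1 and 2 on a complex function denote its real and imaginary parts. With $\Omega=d\mathcal A$ we have

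$$
de^\pm=\mp\mathcal A\wedge e^\pm=\pm\Omega,\qquad e^+\wedge e^-=-2\Omega,\qquad d\eta=k\Omega .
$$

The general connection with weight-zero contorsion is

$$
A=\mathcal A+h\,dx-ic\,\eta,\qquad P=p\,e^+,\qquad Q=q\,e^- .\tag{5.1}
$$

The four complex functions $h,c,p,q$ of $x$ are equivalent to the eight torsion functions of [7]. The parametrization is the $AdS_2$ analogue of Witten's ansatz [14]. By (A.1), torsion vanishes for

$$
h=0,\qquad p=q=p_0\equiv\sigma'+\frac{ik\gamma}{2\sigma},\qquad c=c_0\equiv\gamma'-\frac{ik\gamma^2}{2\sigma^2}.\tag{5.2}
$$

In terms of the deviations $\delta p,\delta q,\delta c$ from these values,

$$
\begin{aligned}
T^+&=\big[(\sigma h_1-\delta p_1)dx+(\sigma\delta c_2+\gamma\delta p_2)\eta\big]\wedge e^+,\\
T^-&=-\big[(\sigma h_1+\delta q_1)dx+(\sigma\delta c_2+\gamma\delta q_2)\eta\big]\wedge e^-,\\
T^z&=(\gamma h_2-i\delta c_1)\,dx\wedge\eta+\sigma(\overline{\delta p}-\delta q)\,\Omega .
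\end{aligned}\tag{5.3}
$$

Define

$$
W=\frac{\delta p+\delta q}\sigma+\frac{\delta c}\gamma,\qquad \hat W=h-\frac{p-q}\sigma .\tag{5.4}
$$

The trace of (5.3) is $W_1\vartheta^2+\hat W_2\vartheta^3$. The axial part is given by $\vartheta_i\wedge T^i=2\sigma^2(\hat W_1\vartheta^2+W_2\vartheta^3)\wedge\Omega$.

Put $Dp=dp+(h\,dx-ic\eta)p$, $Dq=dq-(h\,dx-ic\eta)q$ and $M=1-ikc+pq$. The curvature (A.2) is

$$
F^0=M\,\Omega-ic'\,dx\wedge\eta,\qquad F^+=Dp\wedge e^+,\qquad F^-=Dq\wedge e^- .\tag{5.5}
$$

Its components, defined in (A.3), satisfy

$$
\begin{aligned}
\Psi_0+\Phi_0&=M/\sigma^2,& \Psi_0-\Phi_0&=c'/\gamma,\\
\Psi_++\Phi_+&=(p'+hp)/\sigma,& \Psi_+-\Phi_+&=cp/(\gamma\sigma),\\
\Psi_-+\Phi_-&=(q'-hq)/\sigma,& \Psi_--\Phi_-&=cq/(\gamma\sigma).
\end{aligned}\tag{5.6}
$$

A weight-zero component of torsion has an odd number of indices in the $(2,3)$ plane. Smoothness and axisymmetry therefore force it to vanish at the poles. Hence $p,q,h=O(x)$ and $c=1+O(x^2)$ at $x=0$, while $c(L)=-1$. In particular $M(0)=1-ik$. Together with (A.4), this has two consequences.

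**(P1)** *The parts ${}^{(1)}R,{}^{(2)}R,{}^{(3)}R$ cannot all vanish at the pole.* Otherwise $\Psi_0$ and $\Phi_0$ would be real there, and so would $M$.

**(P2)** *If $R=12\lambda_0$ is constant, ${}^{(1)}R$ and ${}^{(4)}R$ cannot both vanish identically.* Otherwise $M_1=\lambda_0\sigma^2$ and $c_1'=\lambda_0\gamma$. The first relation gives $\lambda_0>0$ at the pole. The second then contradicts $c(0)=1$, $c(L)=-1$.

### 5.2 The near-horizon system

Suppose that $R$ is constant, that

$$
{}^{(2)}R={}^{(3)}R={}^{(5)}R=0,
$$

and that either ${}^{(3)}T=0$ or ${}^{(4)}R=0$. The first alternative is the full system of [7].

Write $p=u+v$, $q=u-v$ and $\mu=M_2$. By (5.6) and (A.4), the three displayed conditions are equivalent to

$$
v'+hu+\frac{cv}\gamma=0,\qquad \mathrm{Re}(cv)=0,\tag{5.7}
$$

$$
c_2'=\frac{\gamma\mu}{\sigma^2},\qquad \mathrm{Im}(u'+hv)=\frac{\mathrm{Im}(cu)}\gamma=-\frac\mu{2\sigma}.\tag{5.8}
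$$

Since $\mu(0)=-k$, there is a largest $x_*\in(0,L/2]$ such that $\mu\neq0$ on $[0,x_*)$. On $(0,x_*)$ we have $\mathrm{Im}(cu)\ne0$, so neither $c$ nor $u$ vanishes. We work on this interval first.

*Step 1: $v=h=0$.* If ${}^{(4)}R=0$, then $\Phi_\pm=0$. Since $\Psi_+=\Psi_-$, equation (5.6) gives $cv=0$, so $v=0$.

If instead ${}^{(3)}T=0$, then $h_1=2v_1/\sigma$. By the second equation in (5.7), $v=i\bar cs$ with $s$ real and bounded at $x=0$. Multiplying the first equation by $\bar u$ and taking the real part, we get

$$
\mathrm{Im}(cu)\,s'+\Big[\mathrm{Im}(c'u)+\frac{u_2|c|^2}\gamma+\frac{2c_2|u|^2}\sigma\Big]s=0 .\tag{5.9}
$$

Near the pole, $\mathrm{Im}(cu)=kx/(2\sigma)+O(x^2)$ and $u_2=\mathrm{Im}(cu)+O(x^3)$. Thus (5.9) has the form $s'+(1/x+O(1))s=0$. Its non-zero solutions grow as $1/x$, so $s=0$.

In both cases (5.7) now gives $hu=0$, and therefore $h=0$.

*Step 2: $u_2$ and $c_2$ take their Levi-Civita values.* We now have $\mu=-kc_1+2u_1u_2$. Define

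$$
J=kc_2+2u_2^2,\qquad \tau=k\gamma-2\sigma u_2 .
$$

The differential equations in (5.8) give $J'=\mu\tau/\sigma^2$. Multiplying the algebraic equation $c_1u_2+c_2u_1=-\gamma\mu/(2\sigma)$ by $k$ and eliminating $kc_1$ gives $\mu\tau=-2\sigma u_1J$. Hence

$$
J'=-\frac{2u_1}\sigma J,\qquad J(0)=0 .
$$

It follows that $J=0$, and then $\tau=0$. This means $u_2=k\gamma/(2\sigma)$ and $c_2=-k\gamma^2/(2\sigma^2)$.

*Step 3: extension to the whole sphere.* We now have $\mu=-2\sigma u_2'=-k\sigma(\gamma/\sigma)'$, which does not vanish before the equator. By continuity, $x_*=L/2$.

Comparing the two expressions for $\mu$ gives $\delta c/\gamma=\delta p/\sigma=\delta q/\sigma$, with all three real. By (5.3), the torsion is $\vartheta^i\wedge V$ with $V=X(y)\,dy$. The equatorial reflection preserves our hypotheses, so the same holds on the other hemisphere.

Finally, for $G=\exp\int X\,dy>0$, equation (4.1) becomes $\partial_y(\Theta\,\partial_yG)=\nu\rho_+^2G$. Integration over $[-1,1]$ gives $\nu=0$, and then $\Theta\,\partial_yG=0$. Thus $X=0$, and we have shown:

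*A smooth invariant connection on NHEK-AdS with constant $R$, with ${}^{(2)}R={}^{(3)}R={}^{(5)}R=0$, and with ${}^{(3)}T=0$ or ${}^{(4)}R=0$, has no torsion.*

## 6 The least number of constraints on the couplings

Consider a smooth invariant connection with non-zero torsion and constant $R$. Let $n_R$ count the non-zero parts among ${}^{(1)}R,\dots,{}^{(5)}R$, and let $n_T$ count the non-zero parts of torsion. We show that $n_R+n_T\ge4$.

By (P1), $n_R\ge1$. If $n_R=1$, then (P1) and (P2) force the non-zero part to be ${}^{(1)}R$, and Section 5.2 gives zero torsion. It remains to exclude $n_R=2$, $n_T=1$. There are three cases.

*Axial torsion.* By (3.2), $R-\tilde R$ is a non-zero multiple of $\hat W_1^2+W_2^2$. This quantity is constant and vanishes at the pole, so the torsion is zero.

*Vector torsion.* Here ${}^{(2)}R={}^{(3)}R=0$ and ${}^{(1)}R\ne0$, so one of ${}^{(4)}R$ and ${}^{(5)}R$ vanishes. The case ${}^{(5)}R=0$ is covered by Section 5.2.

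If ${}^{(4)}R=0$, then $\tilde\nabla_{(i}V_{j)}-V_iV_j$ is proportional to the metric. For $V=V_2\vartheta^2+V_3\vartheta^3$, its diagonal components give

$$
\frac{\sigma'}\sigma V_2=V_2'-V_2^2=\frac{\gamma'}\gamma V_2-V_3^2 .
$$

The first equality and $V_2(0)=0$ give $V_2=0$. The second then gives $V_3=0$.

*Tensor torsion.* Now $W=\hat W=0$. With $\xi_+=\delta p$ and $\xi_-=\delta q$, this means $h=(\xi_+-\xi_-)/\sigma$ and $\delta c=-\gamma(\xi_++\xi_-)/\sigma$. The connection (5.2) has $\Phi_0=\Phi_\pm=0$ and $\Psi_0+\Psi_++\Psi_-=3\lambda$. Substitution in (5.6) therefore yields

$$
\Psi_0+\Psi_++\Psi_-=3\lambda-\frac{3\xi_+\xi_-}{2\sigma^2},\tag{6.1}
$$

$$
2\sigma\Phi_\pm=\xi_\pm'+\Big(\frac{2(p_0+\xi_\pm)}\sigma-\frac{c_0}\gamma\Big)\xi_\pm,\qquad
\sigma\Phi_0\big|_{x=0}=\xi_+'(0)+\xi_-'(0).\tag{6.2}
$$

Since $R$ is constant and $\xi_\pm(0)=0$, equation (6.1) gives $\mathrm{Re}(\xi_+\xi_-)=0$. We note two implications.

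- If ${}^{(3)}R=0$, then $\xi_+\xi_-=0$.
- If ${}^{(5)}R=0$, the first equation in (5.7) reads $v'+(c/\gamma+2u/\sigma)v=0$. Its only solution bounded at $x=0$ is zero, so $\xi_+=\xi_-$.

As torsion is non-zero, at least one of ${}^{(3)}R$ and ${}^{(5)}R$ is non-zero. By (6.1), ${}^{(3)}R$ vanishes at the pole, so (P1) requires ${}^{(1)}R$ or ${}^{(2)}R$ to be non-zero. By (P2), ${}^{(1)}R$ or ${}^{(4)}R$ is non-zero. With $n_R=2$, the non-zero parts must be ${}^{(1)}R$ and exactly one of ${}^{(3)}R$ and ${}^{(5)}R$.

Hence $\Phi_0=\Phi_\pm=0$, and (6.2) gives $\xi_+'(0)+\xi_-'(0)=0$. Either implication above then gives $\xi_\pm'(0)=0$. The equations $\Phi_\pm=0$ have the form $\xi_\pm'=(1/x+O(1))\xi_\pm$, whose non-zero solutions have $\xi_\pm'(0)\ne0$. So $\xi_\pm=0$, a contradiction.

This proves $n_R+n_T\ge4$. We now impose (3.3). The numbers $-s_nb_n$ that belong to non-zero curvature parts all equal $\zeta$. The numbers $a_n/\kappa_n$ that belong to non-zero torsion parts all equal $a_0-\chi$. These are $n_R+n_T-2\ge2$ independent linear relations among the couplings.

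If $R$ is not constant, (3.3) forces $\zeta=-b_6$ and $\chi=0$. A non-zero torsion part then gives $a_n=\kappa_na_0$, and (P1) gives $s_jb_j=b_6$ for some $j\le3$. These are again two independent relations.

The conditions (3.3) pass from a black hole to its near-horizon limit. Using Section 2.2, we arrive at the following statement.

*Let extremal Kerr-AdS carry a stationary axisymmetric double duality torsion that is smooth on both horizons and has a non-zero near-horizon limit. Then the couplings satisfy at least two independent relations of the forms*

$$
s_jb_j=s_nb_n,\qquad a_j/\kappa_j=a_n/\kappa_n,\qquad a_n=\kappa_na_0 .
$$

*The solution of Section 4.2 attains this bound.*

## 7 Near-horizon limit in the Baekler class

The solution of [6] satisfies

$$
{}^{(1)}R={}^{(2)}R={}^{(3)}R={}^{(5)}R=0,\qquad {}^{(3)}T=0,\qquad R=12\lambda_0,\tag{7.1}
$$

with $\lambda_0=\lambda$. We call the connections that obey (7.1) with constant $\lambda_0\geq0$ the Baekler class.

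Suppose that a stationary axisymmetric member is smooth on the future horizon and has a near-horizon limit. We do not assume $SL(2,\mathbb R)$ invariance. By Section 2.2, the limiting contorsion has only components with $w\ge0$, so

$$
A=\mathcal A+h\,dx-ic\,\eta+j\,e^+,\qquad P=p\,e^+,\qquad Q=q\,e^-+\psi+l\,e^+ .\tag{7.2}
$$

Here $\psi$ is a complex combination of $dx$ and $\eta$, and all coefficients depend only on $x$. The weight-zero torsion is still (5.3), so $c(0)=1$ and $c(L)=-1$. With $M=1-ikc+pq+j$, the curvature is

$$
\begin{aligned}
F^0&=M\,\Omega-ic'dx\wedge\eta+\big(dj+\tfrac12p\psi\big)\wedge e^+,\qquad F^+=Dp\wedge e^+,\\
F^-&=\big(Dq-\tfrac12\psi\big)\wedge e^-+\text{terms of positive weight}.
\end{aligned}\tag{7.3}
$$

Conditions (7.1) say that $\Psi$ is $\lambda_0$ times the identity and that $\Phi$ is Hermitian. At weight zero, they imply that $M$ and $c'$ are real, so that $c$ is real, and that

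$$
Dp=\sigma(\lambda_0\bar z+\Phi_+z),\qquad Dq-\tfrac12\psi=\overline{Dp}.
$$

Since $\Psi^0{}_+=0$, the form $dj+\frac12p\psi$ has no $\bar z$ component. Eliminating $j$ and $\psi$, we find

$$
dj+\tfrac12p\psi=dM-2\,\mathrm{Re}(\bar p\,Dp)+ik\,dc+(\bar p-q)Dp .
$$

Because $M$ and $c$ are real, the first two terms on the right are real multiples of $dx=(z+\bar z)/2$. The imaginary part of the $\bar z$ component therefore gives

$$
kc'=2\sigma\lambda_0\,\mathrm{Im}(p+q).
$$

For real $c$, the condition $W_2=0$ from ${}^{(3)}T=0$ reads $2\sigma\,\mathrm{Im}(p+q)=k\gamma$. Since $k\ne0$, we obtain $c'=\lambda_0\gamma$. Integration from pole to pole gives the Gauss-Bonnet relation

$$
\lambda_0A_H=-4\pi,\tag{7.4}
$$

where $A_H=2\pi\int\gamma\,dx$ is the horizon area. This contradicts $\lambda_0\ge0$.

*No stationary axisymmetric connection of the Baekler class on extremal Kerr-AdS is smooth on the future horizon and has a near-horizon limit.*

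The same holds for the past horizon, by reversing $t$ and $\varphi$.

## 8 Discussion

We have found Kerr-AdS black holes whose torsion is smooth and survives the near-horizon limit. The symmetry assumed in [7] follows from regularity on both horizons, and (4.5) shows that it can fail when only one horizon is regular. For vector torsion, a smooth non-zero symmetric limit exists exactly when the Riemann-Cartan scalar curvature exceeds the Riemannian one. This explains why the choice $R=12\lambda$ in [7] led to a singularity. The divergence found there for the Baekler solution is a property of its whole class.

The lower bound of Section 6 concerns double duality solutions with an invariant limit. It does not exclude solutions of another type in less constrained theories. Our sectors also share a known feature of the double duality method [12]: the field equations leave free functions in the torsion, as (3.10) shows. We make no claim about uniqueness or stability.

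The backgrounds (4.2), (4.5) and (4.6) are regular on the whole horizon sphere, so they can be used in a canonical calculation of extremal entropy with torsion. That calculation is not attempted here.

## A Irreducible decomposition in a complex frame

With $\omega^\pm{}_a=\omega^1{}_a\pm\omega^0{}_a$, define

$$
A=\omega^0{}_1+i\omega^2{}_3,\qquad P=\omega^+{}_2-i\omega^+{}_3,\qquad Q=\omega^-{}_2+i\omega^-{}_3 .
$$

For $T^\pm=T^1\pm T^0$ and $T^z=T^2+iT^3$, the first structure equation reads

$$
\begin{aligned}
T^+&=d\vartheta^++\mathrm{Re}A\wedge\vartheta^++\mathrm{Re}(P\wedge z),\\
T^-&=d\vartheta^--\mathrm{Re}A\wedge\vartheta^-+\mathrm{Re}(Q\wedge\bar z),\\
T^z&=dz-i\,\mathrm{Im}A\wedge z-\tfrac12(\bar P\wedge\vartheta^-+Q\wedge\vartheta^+).
\end{aligned}\tag{A.1}
$$

The combinations of $R^i{}_j$ that correspond to $A,P,Q$ are

$$
F^0=dA-\tfrac12P\wedge Q,\qquad F^+=dP+A\wedge P,\qquad F^-=dQ-A\wedge Q .\tag{A.2}
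$$

We expand them in the self-dual forms $\Sigma^0=\vartheta^1\wedge\vartheta^0-i\vartheta^2\wedge\vartheta^3$, $\Sigma^+=\bar z\wedge\vartheta^+$, $\Sigma^-=z\wedge\vartheta^-$ and their complex conjugates:

$$
F^I=\Psi^I{}_J\Sigma^J+\Phi^I{}_J\bar\Sigma^J .\tag{A.3}
$$

The curvature $R^{ij}=\lambda\vartheta^i\wedge\vartheta^j$ corresponds to $F^I=\lambda\Sigma^I$. Indices are raised with the invariant form, which pairs $0$ with $0$ and $+$ with $-$.

In this standard chiral decomposition, ${}^{(1)}R$ is the symmetric trace-free part of $\Psi$, and ${}^{(5)}R$ is its antisymmetric part. The real and imaginary parts of its trace give ${}^{(6)}R$ and ${}^{(3)}R$. The Hermitian and anti-Hermitian parts of $\Phi$ give ${}^{(4)}R$ and ${}^{(2)}R$.

The entries of weight zero are the diagonal ones, denoted $\Psi_0,\Psi_\pm,\Phi_0,\Phi_\pm$. We have $R=4\,\mathrm{Re}(\Psi_0+\Psi_++\Psi_-)$ and, at weight zero,

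$$
\begin{aligned}
{}^{(1)}R=0&\iff 2\Psi_0=\Psi_++\Psi_-,\\
{}^{(2)}R=0&\iff \mathrm{Im}\,\Phi_0=0,\quad \Phi_+=\bar\Phi_-,\\
{}^{(3)}R=0&\iff \mathrm{Im}(\Psi_0+\Psi_++\Psi_-)=0,\\
{}^{(4)}R=0&\iff \mathrm{Re}\,\Phi_0=0,\quad \Phi_+=-\bar\Phi_-,\\
{}^{(5)}R=0&\iff \Psi_+=\Psi_- .
\end{aligned}\tag{A.4}
$$
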